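\documentclass[preprint,1p,times]{elsarticle}

\usepackage{amsmath,amssymb,amsthm,mathtools,bbm}
\usepackage{hyperref}

\newcommand{\unit}{\mathbbm{1}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\ag}[1]{\langle{#1}\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ps}{Ps}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

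\begin{document}

\begin{frontmatter}

\title{A short proof of the universality of\\ wreath product categories in non-integral rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a braided tensor category $\cC$ over a commutative ring $k$ and a scalar $t\in k$, Mori attached a category $\cS_t(\cC)$ interpolating wreath products. He proved that it is universal for separable quadratic braided Frobenius functors $F$ of dimension $t$. We give a short algebraic proof of this theorem in the same generality. The action of the algebra $F(\unit)$ slides along the strings of a diagram. Consequently all strings of a connected diagram can be merged at every level, and its value telescopes. The construction of $\cS_t(\cC)$ is included.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Fix a commutative ring $k$ and an element $t\in k$. Deligne~\cite{Deligne} defined a category $\mathrm{Rep}(S_t,k)$ which interpolates the representations of symmetric groups, and characterized it by a universal property. Analogues for wreath products of a finite group were constructed by Knop~\cite{Knop} and presented by generators and relations by Nyobe Likeng and Savage~\cite{LS}; see \cite{FHH} for recent work on them. Mori~\cite{Mori} replaced the group by an arbitrary tensor category $\cC$ and obtained a tensor category $\cS_t(\cC)$.

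The subject of this paper is Mori's universality theorem \cite[Theorem~4.31]{Mori}, which is Theorem~\ref{thm:main} below. For braided $\cC$, it identifies braided tensor functors out of $\cS_t(\cC)$ with braided Frobenius functors out of $\cC$ that are separable, quadratic and of dimension $t$. Equivalently, it presents $\cS_t(\cC)$ by generators and relations. The difficulty is to show that the relations bring every string diagram to a standard form, although a connected diagram may be knotted.

The only earlier proof we know in this generality is the original one. It removes each self-crossing by an induction on the size of a loop through it. This involves two types of loops, the strings that enter a loop, and two base cases. The resulting planar diagram is then reduced to a tree, and the tree is rearranged.

We replace all of these steps by one commutation rule (Lemma~\ref{lem:slide}): the action of $F(\unit)$ on a string passes through every generator. The idempotent that merges two neighboring strings and splits them again is obtained by letting the separability idempotent of $F(\unit)$ act on both. If the strings are connected somewhere in the diagram, the two actions slide together and cancel. So we may merge and split all strings at every level of a connected diagram. Its value then telescopes to a single morphism of $\cC$ (Proposition~\ref{prop:connected}). The diagram is never untangled, and neither its loops nor its planar regions are considered.

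Several ingredients are due to others. For diagrams without crossings, the formula of Proposition~\ref{prop:connected} is a theorem of McCurdy and Street \cite[Theorem~3.1]{MS}, proved by building up a plane diagram inductively; we do not use it. Sliding the two ends of a Frobenius copairing along strings is familiar from the teleporters of \cite{BSW}. From \cite{Mori} we keep the standard forms, their triangularity, and the induction that separates different components by changing crossings. We prove all of these here.

In the last section we construct $\cS_t(\cC)$, so that no result of \cite{Mori} is assumed. We use the invariant matrices of Harman and Snowden~\cite{HS}, allowing their entries to be morphisms of $\cC$. This also gives the interpolation of wreath products (Proposition~\ref{prop:interpolation}). Mori's classification of blocks for semisimple $\cC$, which he deduces from \cite{CO}, is a separate result and is not treated.

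\subsection{Conventions and Notations}

All categories and functors are $k$-linear. A \emph{tensor category} is a monoidal category with bilinear tensor product and $\End(\unit)=k$. By the coherence theorem we treat tensor categories as strict. Tensor functors are strong monoidal. Identity morphisms are written $1$.

For a braiding $\sigma$ we put $\sigma^+=\sigma$ and $\sigma^-(X,Y)=\sigma(Y,X)^{-1}$. Both are braidings, and both are the identity when one argument is $\unit$. Braids act on tensor products~\cite{JS}, and two reduced expressions of a permutation define the same positive braid~\cite{Matsumoto}.

We write $\Ps(\cA)$ for the pseudo-abelian envelope of $\cA$, obtained by adjoining finite direct sums and images of idempotents. If $\cA$ and $\cD$ are braided and $\cD$ is pseudo-abelian, restriction from $\Ps(\cA)$ to $\cA$ is an equivalence between the categories of braided tensor functors into $\cD$.

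\section{The Language of Frobenius Functors}

This section fixes the terminology. Here and in Section~\ref{sec:reduction}, $\cC$ and $\cD$ are braided tensor categories.

\subsection{Definition and Properties}

\begin{definition}[{\cite{DP}, \cite[\S4.6]{Mori}}]
A \emph{Frobenius functor} $F\colon\cC\to\cD$ is a functor with natural morphisms
\begin{align*}
\mu_{U,V}&\colon FU\otimes FV\to F(U\otimes V),&\iota&\colon\unit\to F\unit,\\
\Delta_{U,V}&\colon F(U\otimes V)\to FU\otimes FV,&\epsilon&\colon F\unit\to\unit,
\end{align*}
such that $(\mu,\iota)$ is associative and unital, $(\Delta,\epsilon)$ is coassociative and counital, and
\begin{equation}\label{eq:frob}
\begin{aligned}
\Delta_{U\otimes V,W}\,\mu_{U,V\otimes W}&=(\mu_{U,V}\otimes1)(1\otimes\Delta_{V,W}),\\
\Delta_{U,V\otimes W}\,\mu_{U\otimes V,W}&=(1\otimes\mu_{V,W})(\Delta_{U,V}\otimes1).
\end{aligned}
\end{equation}
It is \emph{braided} if $\mu_{V,U}\,\sigma=F(\sigma)\,\mu_{U,V}$ and $\sigma\,\Delta_{U,V}=\Delta_{V,U}\,F(\sigma)$; the same equations then hold for $\sigma^-$. It is \emph{separable} if $\mu_{U,V}\Delta_{U,V}=1$, \emph{of dimension $t$} if $\epsilon\iota=t$, and \emph{quadratic} if
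\begin{equation}\label{eq:quad}
\sigma^+(FU,FV)-\sigma^-(FU,FV)=\Delta_{V,U}\,F\bigl(\sigma^+(U,V)-\sigma^-(U,V)\bigr)\,\mu_{U,V}.
\end{equation}
We call $F$ \emph{admissible} if it has all four properties. A \emph{Frobenius transformation} is a natural transformation commuting with $\mu$, $\Delta$, $\iota$ and $\epsilon$.
\end{definition}

A \emph{word} is a finite sequence $\bU=(U_1,\dots,U_m)$ of objects of $\cC$. Put
\[
|\bU|=U_1\otimes\dots\otimes U_m,\qquad F\bU=FU_1\otimes\dots\otimes FU_m.
\]
Iterating $\mu$ and $\Delta$ gives $\mu_\bU\colon F\bU\to F|\bU|$ and $\Delta_\bU\colon F|\bU|\to F\bU$. These are identities for $m=1$, and are $\iota$ and $\epsilon$ for $m=0$. For $\varphi\colon|\bU|\to|\bV|$ we write
\[
\varphi^F=\Delta_\bV\,F(\varphi)\,\mu_\bU\colon F\bU\to F\bV.
\]
Let $e_i\in\End(F\bU)$ be $\Delta_{U_i,U_{i+1}}\mu_{U_i,U_{i+1}}$ applied to the factors $i$ and $i+1$.

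\begin{lemma}\label{lem:merge}
If $F$ is separable and $m\geq1$, then $\mu_\bU\Delta_\bU=1$ and $\Delta_\bU\mu_\bU=e_{m-1}\cdots e_1$.
\end{lemma}

\begin{proof}
The first equation is separability applied repeatedly. The second is clear for $m\leq2$. For $\bU=(U,V,W)$, equation \eqref{eq:frob} gives
\[
\Delta_\bU\mu_\bU=(1\otimes\Delta_{V,W})\,\Delta_{U,V\otimes W}\,\mu_{U\otimes V,W}\,(\mu_{U,V}\otimes1)=e_2e_1.
\]
For $m>3$, apply induction to $(U_1\otimes U_2,U_3,\dots,U_m)$, and then the case $m=3$ to the first three letters.
\end{proof}

\subsection{Diagrams}

We treat diagrams as formal composites, without identifying isotopic ones.

\begin{definition}
The \emph{generators} are the symbols
\begin{align*}
\varphi&\colon(U)\to(V),&\mu&\colon(U,V)\to(U\otimes V),&\iota&\colon()\to(\unit),\\
\sigma^\pm&\colon(U,V)\to(V,U),&\Delta&\colon(U\otimes V)\to(U,V),&\epsilon&\colon(\unit)\to(),
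\end{align*}
where $\varphi$ is any morphism of $\cC$. We call $\sigma^\pm$ \emph{crossings}. A \emph{slice} is a generator with some untouched letters placed to its left and right. A \emph{diagram} $\Gamma$ is a sequence of $N\geq0$ slices
\[
\bU_0\xrightarrow{g_1}\bU_1\xrightarrow{g_2}\cdots\xrightarrow{g_N}\bU_N.
\]
The words $\bU_j$ are its \emph{levels}, and the positions in all the levels are its \emph{strands}.

Each slice \emph{joins} strands of its source to strands of its target. An untouched letter is joined to its copy. A crossing joins its left input to its right output, and its right input to its left output. Any other generator joins each of its inputs to each of its outputs. The \emph{components} of $\Gamma$ are those of the resulting graph, and $\Gamma$ is \emph{connected} if there is exactly one.
\end{definition}

A Frobenius functor $F$ gives each diagram a value $F(\Gamma)\colon F\bU_0\to F\bU_N$. It reads $\varphi$ as $F(\varphi)$, the crossings as the braidings of $\cD$, and the other generators as its structure maps. Let $|\Gamma|\colon|\bU_0|\to|\bU_N|$ be the value under the identity functor of $\cC$, whose structure maps are identities.

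\section{Reduction of Diagrams}\label{sec:reduction}

In this section $F\colon\cC\to\cD$ is admissible, and we compute the value of an arbitrary diagram.

\subsection{Sliding along strings}

Put $A=F\unit$, $\lambda_U=\mu_{\unit,U}$ and $\rho_U=\mu_{U,\unit}$. Since $\sigma^\pm(\unit,U)=1$, the braided and quadratic axioms give
\begin{equation}\label{eq:A}
\lambda_U=\rho_U\,\sigma(A,FU),\quad
\sigma(A,FU)\,\Delta_{\unit,U}=\Delta_{U,\unit},\quad
\sigma^+(A,FU)=\sigma^-(A,FU).
\end{equation}
For a word $\bU$ of length $m$ and $1\leq i\leq m$, define the action of $A$ on the $i$-th factor by
\[
a_i=(1\otimes\lambda_{U_i}\otimes1)\bigl(\sigma(A,FU_1\otimes\dots\otimes FU_{i-1})\otimes1\bigr)\colon A\otimes F\bU\to F\bU.
\]
This is the value of a diagram made of $i-1$ crossings and one $\mu$. By \eqref{eq:A},
\begin{equation}\label{eq:ends}
a_1=\lambda_{U_1}\otimes1,\qquad a_m=(1\otimes\rho_{U_m})\,\sigma(A,F\bU).
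\end{equation}

\begin{lemma}\label{lem:slide}
If a slice $g$ joins position $i$ of its source to position $j$ of its target, then
\[
F(g)\,a_i=a_j\,(1_A\otimes F(g)).
\]
\end{lemma}

\begin{proof}
For an untouched letter this follows from naturality of the braiding. Otherwise both sides begin by moving $A$ past the letters to the left of the generator, so we may assume that $g$ is a generator.

For $g=\varphi$, use naturality of $\lambda$. For $g=\mu$ or $\Delta$, the positions $i,j$ are both first or both last in their words. By associativity and \eqref{eq:frob}, $F(g)$ commutes with the left action $\lambda$ on the first factor and with the right action $\rho$ on the last factor. The claim follows from \eqref{eq:ends} and naturality of $\sigma(A,-)$.

For a crossing, naturality of $\sigma^\pm$ and the last equation of \eqref{eq:A} give
\begin{align*}
\sigma^\pm(FU,FV)\,a_1
&=(1\otimes\lambda_U)\bigl(\sigma^\pm(A,FV)\otimes1\bigr)\bigl(1\otimes\sigma^\pm(FU,FV)\bigr)\\
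&=a_2\bigl(1\otimes\sigma^\pm(FU,FV)\bigr).
\end{align*}
The case $(i,j)=(2,1)$ is this equation for the inverse crossing. The generators $\iota$ and $\epsilon$ join nothing.
\end{proof}

\begin{lemma}\label{lem:insert}
Cut a diagram at some level as $\Gamma=\Gamma''\Gamma'$. If the positions $i$ and $i+1$ of that level lie in the same component of $\Gamma$, then
\[
F(\Gamma'')\,e_i\,F(\Gamma')=F(\Gamma).
\]
\end{lemma}

\begin{proof}
Let $\Theta$ be any diagram and $v$ a strand in position $j$ of some level. Cut $\Theta=\Theta''\Theta'$ at that level. Let $\Theta^v$ be the diagram obtained by adding a letter $\unit$ on the left of $\Theta'$ and inserting $a_j$ at the cut, so that
\[
F(\Theta^v)=F(\Theta'')\,a_j\,(1_A\otimes F(\Theta')).
\]
By Lemma~\ref{lem:slide}, this value depends only on the component of $v$.

Now take $\Theta=\Gamma^w$, where $w$ is position $i$ of the given level. The insertion disconnects nothing. Hence the positions $i$ and $i+1$ just after the inserted $a_i$ lie in the same component of $\Theta$, and
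\begin{equation}\label{eq:two}
F(\Gamma'')\,a_{i+1}(1_A\otimes a_i)\bigl(1_{A\otimes A}\otimes F(\Gamma')\bigr)
=F(\Gamma'')\,a_i(1_A\otimes a_i)\bigl(1_{A\otimes A}\otimes F(\Gamma')\bigr).
\end{equation}
Precompose with $c\otimes1$, where $c=\Delta_{\unit,\unit}\,\iota\colon\unit\to A\otimes A$. It remains to check that
\[
a_{i+1}(1\otimes a_i)(c\otimes1)=e_i,\qquad a_i(1\otimes a_i)(c\otimes1)=1.
\]
By naturality of the braiding, $c$ moves past the first $i-1$ factors. So we may assume that $i=1$ and that the word is $(U,V)$. By \eqref{eq:frob} and unitality,
\[
(1\otimes\lambda_U)(c\otimes1)=\Delta_{\unit,U}\,\lambda_U(\iota\otimes1)=\Delta_{\unit,U}.
\]
Thus the second expression is $\mu_{\unit,U}\Delta_{\unit,U}\otimes1=1$. By \eqref{eq:A} and \eqref{eq:frob}, the first is
\[
(1\otimes\lambda_V)\bigl(\sigma(A,FU)\Delta_{\unit,U}\otimes1\bigr)
=(1\otimes\mu_{\unit,V})(\Delta_{U,\unit}\otimes1)=\Delta_{U,V}\,\mu_{U,V}.\qedhere
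\]
\end{proof}

\subsection{Connected diagrams}

\begin{proposition}\label{prop:connected}
If $\Gamma$ is connected, then $F(\Gamma)=|\Gamma|^F$.
\end{proposition}

\begin{proof}
Suppose first that no level is empty. For a slice $g\colon\bU\to\bV$ whose generator is $\varphi$, $\mu$, $\iota$ or $\sigma^\pm$, the axioms for $(\mu,\iota)$ give $\mu_\bV F(g)=F(|g|)\mu_\bU$. If the generator is $\Delta$ or $\epsilon$, the dual axioms give $F(g)\Delta_\bU=\Delta_\bV F(|g|)$. In both cases Lemma~\ref{lem:merge} yields
\begin{equation}\label{eq:slice}
\mu_\bV\,F(g)\,\Delta_\bU=F(|g|).
\end{equation}

Inserting any $e_i$ at any level leaves the diagram connected, and by Lemma~\ref{lem:insert} it leaves the value unchanged. By repeating this and using Lemma~\ref{lem:merge}, we may insert $\Delta_{\bU_j}\mu_{\bU_j}$ at every level $\bU_j$. Therefore
\begin{align*}
F(\Gamma)&=\Delta_{\bU_N}\bigl(\mu_{\bU_N}F(g_N)\Delta_{\bU_{N-1}}\bigr)\cdots\bigl(\mu_{\bU_1}F(g_1)\Delta_{\bU_0}\bigr)\mu_{\bU_0}\\
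&=\Delta_{\bU_N}\,F(|g_N|\cdots|g_1|)\,\mu_{\bU_0}=|\Gamma|^F
\end{align*}
by \eqref{eq:slice}.

In general, connectedness allows only the first and last levels to be empty. The adjacent slice is then $\iota=\mu_{()}$ or $\epsilon=\Delta_{()}$, respectively. Remove it, apply the case just proved, and put it back.
\end{proof}

\begin{remark}
So far \eqref{eq:quad} has been used only through the last equation of \eqref{eq:A}. Thus Proposition~\ref{prop:connected} holds for every separable braided Frobenius functor for which $F\unit$ has trivial double braiding with all $FU$.
\end{remark}

\subsection{Standard forms}

Suppose the letters of a word $\bU$ are colored by $1,\dots,n$, and let $\bU^{(b)}$ be the subword of color $b$. A \emph{sorting step} applies $\sigma^+$ to two adjacent letters whose colors are strictly decreasing. Performing such steps for as long as possible gives the \emph{sorting braid}
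\[
\alpha_\bU\colon F\bU\to F\bU^{(1)}\otimes\dots\otimes F\bU^{(n)}.
\]
It does not depend on the order of the steps, since each order gives a reduced expression of the same permutation.

Let $\bU,\bV$ be words. For each partition $p$ of the disjoint union of their sets of positions, fix a numbering $1,\dots,l$ of its blocks. This colors both words. Put
\[
H_p=\bigotimes_{b=1}^l\Hom_\cC\bigl(|\bU^{(b)}|,|\bV^{(b)}|\bigr),\qquad H(\bU,\bV)=\bigoplus_pH_p,
\]
and define a linear map $f^F\colon H(\bU,\bV)\to\Hom_\cD(F\bU,F\bV)$ on $H_p$ by
\[
f^F(\varphi_1\otimes\dots\otimes\varphi_l)=\alpha_\bV^{-1}\bigl(\varphi_1^F\otimes\dots\otimes\varphi_l^F\bigr)\alpha_\bU.
\]
The right side is the value of a diagram, said to be \emph{of standard form}.

\begin{proposition}\label{prop:standard}
For every diagram $\Gamma\colon\bU\to\bV$ there is an element $\Phi_\Gamma\in H(\bU,\bV)$ such that $F(\Gamma)=f^F(\Phi_\Gamma)$ for all admissible $F$.
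\end{proposition}

\begin{proof}
We use induction on the number $n$ of components. No choice below depends on $F$. The components induce a partition $p$ of the positions of $\bU$ and $\bV$, say with $l$ blocks. Number the corresponding components $1,\dots,l$ as these blocks, and the remaining ones $l+1,\dots,n$. Color each strand by the number of its component.

Call a crossing between different components \emph{good} if it is a sorting step or the inverse of one. Exactly one of its two possible signs makes it good. By \eqref{eq:quad}, changing the sign alters $F(\Gamma)$ by plus or minus the value of a diagram in which the two components are merged. Induction applies to that diagram. So we may assume that all crossings between different components are good.

Let $\Gamma_b$ be the connected diagram obtained by keeping only the strands of color $b$, and the slices whose generator has all its inputs and outputs of color $b$. We claim that
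\begin{equation}\label{eq:layers}
\alpha_\bV\,F(\Gamma)=\bigl(F(\Gamma_1)\otimes\dots\otimes F(\Gamma_n)\bigr)\,\alpha_\bU.
\end{equation}
It suffices to check this for one colored slice $g$. Let $\alpha,\alpha'$ be the sorting braids of its source and target. If $g$ is a good crossing, then $\alpha'F(g)=\alpha$, because sorting steps can be taken in any order. Otherwise the inputs and outputs of its generator $h$ have a single color $b$. Sort the source with the inputs of $h$ treated as one letter, and the target by the same steps with the outputs treated as one letter. An empty group of letters counts as the unit object. Naturality of the braiding gives $\alpha'F(g)=(1\otimes F(h)\otimes1)\alpha$, with $h$ in its place in the subword of color $b$. This proves \eqref{eq:layers}.

By Proposition~\ref{prop:connected}, $F(\Gamma_b)=|\Gamma_b|^F$. For $b>l$ we have $|\Gamma_b|\in\End_\cC(\unit)=k$, so $|\Gamma_b|^F=\epsilon F(|\Gamma_b|)\iota=t|\Gamma_b|$. Hence we can take
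\[
\Phi_\Gamma=\Bigl(\prod_{b>l}t|\Gamma_b|\Bigr)\,|\Gamma_1|\otimes\dots\otimes|\Gamma_l|\in H_p.\qedhere
\]
\end{proof}

\section{The Category \texorpdfstring{$\cS_t(\cC)$}{St(C)}}

We now construct $\cS_t(\cC)$, show that standard forms are independent in it, and deduce the theorem.

\subsection{Summation over \texorpdfstring{$t$}{t} points}

We need the simplest case of the integral of \cite{HS}. Let $\Omega$ be an infinite set and $\fS$ its group of permutations. For a finite subset $S\subset\Omega$, the pointwise stabilizer $\fS_S$ has finitely many orbits on $\Omega^n$. For an $\fS_S$-invariant function $f$ from $\Omega^n$ to a $k$-module, put
\[
\int f(y)\,dy=\sum_y\Bigl(\prod_{\#S\leq a<\#(S\cup y)}(t-a)\Bigr)f(y).
\]
Here $y$ runs over representatives of the orbits, and $S\cup y$ is the union of $S$ with the coordinates of $y$. The integral commutes with linear maps and is unchanged by permuting $\Omega$. If $f$ vanishes outside one point of $S^n$, the integral is its value there.

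\begin{lemma}\label{lem:fubini}
\begin{enumerate}
\item If $t=d\in\NN$ and $S\subset D\subset\Omega$ with $\#D=d$, then $\int f(y)\,dy=\sum_{y\in D^n}f(y)$.
\item For any $t$, the integral is independent of $S$. An integral over $\Omega^n\times\Omega^{n'}$ equals either iterated integral.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The coefficient of $f(y)$ counts the points of $D^n$ in the orbit of $y$.

(2) For independence it suffices to compare $S$ with a larger set. By linearity, both claims reduce to the case where $f$ is the indicator function of an orbit, $k=\ZZ[T]$ and $t=T$. They are then identities between integer polynomials, and by (1) they hold at all large integers.
\end{proof}

\subsection{Definition of \texorpdfstring{$\cS_t(\cC)$}{St(C)}}

In this subsection $\cC$ can be any category with an object $\unit$ such that $\End(\unit)=k$. Let $\cB$ be the category of families $W=(W_\omega)_{\omega\in\Omega}$ of objects of $\cC$, almost all equal to $\unit$, with
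\[
\Hom_\cB(W,W')=\bigotimes_{\omega\in S}\Hom_\cC(W_\omega,W'_\omega).
\]
Here $S$ is any finite set outside which both families equal $\unit$; its choice is immaterial because $\End(\unit)=k$. Composition is defined factor by factor, as are the tensor product and braiding when $\cC$ has them. The group $\fS$ acts on $\cB$ by permuting factors, and $\fS_S$ acts trivially on the module above.

\begin{definition}
Define $\cM_t(\cC)$ as follows.
\begin{description}
\item[Object] An $\fS$-stable subset $X$ of some $\Omega^m$, with objects $W^x\in\cB$ for $x\in X$, such that $W^{gx}=gW^x$ and $W^x$ equals $\unit$ away from the coordinates of $x$.
\item[Morphism] A morphism $(X,W)\to(Y,W')$ is a matrix of morphisms $M(y,x)\colon W^x\to W'^y$ with $M(gy,gx)=gM(y,x)$ for $g\in\fS$. We extend matrices by zero and compose them by
\begin{equation}\label{eq:comp}
(NM)(z,x)=\int N(z,y)\,M(y,x)\,dy.
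\end{equation}
\end{description}
If $\cC$ is a tensor category, the tensor product of $(X,W)$ and $(X',W')$ is $X\times X'$ with the objects $W^x\otimes W'^{x'}$. Morphisms are tensored by the Kronecker product. If $\cC$ is braided, the braiding has the entry $\sigma(W^x,W'^{x'})$ in row $(x',x)$ and column $(x,x')$, and zero elsewhere. Put $\cS_t(\cC)=\Ps(\cM_t(\cC))$.
\end{definition}

\begin{lemma}
These rules define a category, a tensor category and a braided tensor category, respectively.
\end{lemma}

\begin{proof}
The integrand in \eqref{eq:comp} is invariant under the stabilizer of $(x,z)$. So the integral is defined, and it is equivariant in $(x,z)$. The identity matrices are identity morphisms. By Lemma~\ref{lem:fubini}, the two sides of the associative law are the same double integral, and so are the two sides of $(N\otimes N')(M\otimes M')=NM\otimes N'M'$. The Kronecker product is associative, with unit object $(\Omega^0,\unit)$. The braiding has at most one nonzero entry in each row and column, so composing with it involves no summation. Its invertibility, naturality and hexagon axioms thus follow entry by entry from those in $\cB$.
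\end{proof}

Let us verify that this is Mori's category. For a finite family $U_I=(U_i)_{i\in I}$, let $\ag{U_I}$ be the object whose index set consists of the injective tuples $x\in\Omega^I$, where $W^x$ has $U_i$ at $x_i$. Every object of $\cM_t(\cC)$ is the direct sum of its orbits. After deleting repeated coordinates, each orbit is of the form $\ag{U_I}$. So $\cS_t(\cC)$ is the envelope of the full subcategory on these objects.

A matrix amounts to one freely chosen entry for each orbit of pairs $(x,y)$, because the stabilizer of a pair acts trivially on the module containing its entry. An orbit is specified by the equalities among the coordinates. For injective tuples these form a \emph{recollement}, that is, a partition of the disjoint union of the index sets whose blocks meet each index set at most once. Reading an absent index as the object $\unit$, we get
\[
\Hom(\ag{U_I},\ag{V_J})=\bigoplus_r\bigotimes_{(i,j)\in r}\Hom_\cC(U_i,V_j),
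\]
where $r$ runs over the recollements of $I,J$. Let $\Phi$ lie in the summand of $r$, and let $\Psi\colon\ag{V_J}\to\ag{W_K}$ lie in the summand of a recollement $s$. The orbits contributing to \eqref{eq:comp} are the recollements $u$ of $I,J,K$ restricting to $r$ and $s$. Hence
\[
\Psi\Phi=\sum_u\Bigl(\prod_{\#u'\leq a<\#u}(t-a)\Bigr)\,\Psi\circ_u\Phi,
\]
where $u'$ is the restriction of $u$ to $I\sqcup K$, and $\circ_u$ means composition in each block of $u$.

Likewise, decomposing a product into orbits gives
\[
\ag{U_I}\otimes\ag{V_J}=\bigoplus_r\bigl\langle(U_i\otimes V_j)_{(i,j)\in r}\bigr\rangle.
\]
The Kronecker product of two morphisms is the sum of their blockwise tensor products, over the recollements of the four index sets extending the two given ones. The associativity constraint identifies both triple products with the sum over recollements of three sets. The braiding on the summand of $r$ is $\bigotimes_{(i,j)\in r}\sigma(U_i,V_j)$. These formulas are the definition of $\cS_t(\cC)$ in \cite[\S\S4.1, 4.2, 4.5]{Mori}.

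The next statement, which is \cite[Theorem~4.13]{Mori}, explains the link with wreath products. It is not needed for universality. Let $\cW_d(\cC)$ be the category of $\fS_d$-equivariant objects in the envelope of the $d$-th tensor power of $\cC$.

\begin{proposition}\label{prop:interpolation}
Let $d\in\NN$ and let $D\subset\Omega$ have $d$ elements. Sending $(X,W)$ to $\bigoplus_{x\in X\cap D^m}W^x$ and restricting matrices defines a full functor $\cS_d(\cC)\to\cW_d(\cC)$, which respects tensor products and braidings when present. A matrix is killed exactly when it is supported on pairs with more than $d$ distinct coordinates. If $d!$ is invertible in $k$, the functor is essentially surjective.
\end{proposition}

\begin{proof}
Restriction respects composition by Lemma~\ref{lem:fubini}(1), and it visibly respects Kronecker products and braidings. The $\fS_d$-orbits of pairs with coordinates in $D$ correspond to the $\fS$-orbits of pairs with at most $d$ distinct coordinates. This gives fullness and the kernel.

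If $d!$ is invertible, averaging makes every equivariant object a summand of one induced from the trivial subgroup. It is therefore a summand of a sum of images of objects $\ag{U_I}$ with $\#I=d$. Between these objects, the matrices supported on pairs with exactly $d$ distinct coordinates form a subcategory on which our functor is fully faithful. So the required idempotent lifts.
\end{proof}

\subsection{\texorpdfstring{$\cS_t$}{St} for Braided Tensor Categories}

From now on $\cC$ is braided again. For an object or morphism of $\cC$, a superscript $a\in\Omega$ means that it is placed in the factor $a$ of $\cB$. Define $E\colon\cC\to\cS_t(\cC)$ by $EU=\ag{U}$, and let $E(\varphi)$ be the diagonal matrix with entries $\varphi^a$. Let $\mu$, $\Delta$, $\iota$ and $\epsilon$ be the matrices whose entry is the identity when all row and column coordinates coincide, and zero otherwise. Thus $\mu$ and $\Delta$ are the projection and inclusion of the summand $\ag{U\otimes V}$ of $\ag U\otimes\ag V$. This is Mori's Frobenius functor $\ag{\bullet}_t$.

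\begin{proposition}\label{prop:E}
The functor $E$ is admissible. For all words $\bU,\bV$, the map
\[
f^E\colon H(\bU,\bV)\to\Hom(E\bU,E\bV)
\]
is bijective.
\end{proposition}

\begin{proof}
Consider any axiom other than \eqref{eq:quad} and $\epsilon\iota=t$. On each side, a nonzero term forces all coordinates, including those integrated over, to equal one point $a$. So the axiom reduces to the same axiom for the identity functor of $\cC$, placed at $a$.

For $a\neq b$ we have $\sigma^\pm(U^a,V^b)=1$, since in each factor one argument is $\unit$. Hence both sides of \eqref{eq:quad} have the entry $(\sigma^+-\sigma^-)^a$ when all coordinates equal $a$, and vanish elsewhere. Finally $\epsilon\iota=\int1\,da=t$.

For a word of length $m$, the object $E\bU$ has index set $\Omega^m$. Orbits of pairs $(x,y)$ correspond to partitions $p$ of the positions of $\bU$ and $\bV$. Taking one entry in each orbit therefore identifies $\Hom(E\bU,E\bV)$ with $\bigoplus_pH_p$.

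As above, when the two words are not both empty, $\varphi^E$ has the entry $\varphi^a$ where all coordinates equal $a$, and vanishes elsewhere. So for $\Phi\in H_p$, the entry of $f^E(\Phi)$ at $(y,x)$ vanishes unless the coordinates are constant on each block of $p$. If they also differ on different blocks, the sorting braids contribute only identities, and the entry is $\Phi$. Thus $f^E(\Phi)$ is $\Phi$ plus terms belonging to strictly coarser partitions. A unitriangular map is bijective.
\end{proof}

\subsection{Universality of \texorpdfstring{$\cS_t(\cC)$}{St(C)}}

\begin{theorem}[Mori]\label{thm:main}
Let $k$ be a commutative ring and $t\in k$. Let $\cC$ and $\cD$ be braided tensor categories over $k$, with $\cD$ pseudo-abelian.
\begin{enumerate}
\item The functor $\tilde F\mapsto\tilde F\circ E$ is fully faithful, from the category of braided tensor functors $\cS_t(\cC)\to\cD$ and tensor transformations to the category of braided Frobenius functors $\cC\to\cD$ and Frobenius transformations.
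\item Its essential image consists of the braided Frobenius functors that are separable, quadratic and of dimension $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cA$ be the braided tensor category whose objects are words, with $\Hom_\cA(\bU,\bV)=\Hom(E\bU,E\bV)$. Since $\ag{U_1,\dots,U_m}$ is a summand of $E\bU$, we have $\cS_t(\cC)\simeq\Ps(\cA)$. So we may replace $\cS_t(\cC)$ by $\cA$. By Proposition~\ref{prop:E}, the morphisms of $\cA$ are spanned by the values $E(\Gamma)$ of diagrams.

(1) Let $\tilde F,\tilde G\colon\cA\to\cD$ be braided tensor functors, and put $F=\tilde FE$ and $G=\tilde GE$. Identify $\tilde F(\bU)$ with $F\bU$ by the tensor structure of $\tilde F$. Then $\tilde F(E(\Gamma))=F(\Gamma)$ for every diagram, and similarly for $G$.

A tensor transformation $\theta\colon\tilde F\to\tilde G$ restricts to a Frobenius transformation $\eta\colon F\to G$. It is determined by $\eta$, because
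\[
\theta_\bU=\eta_{U_1}\otimes\dots\otimes\eta_{U_m}.
\]
Conversely, for any Frobenius transformation $\eta$, this formula defines morphisms compatible with tensor products. They intertwine $F(g)$ and $G(g)$ for every slice $g$: for crossings by naturality of the braiding, and otherwise by the definition of $\eta$. Since diagrams span, $\theta$ is natural.

(2) The functor $E$ is admissible. Admissibility is preserved by composition with braided tensor functors and by Frobenius isomorphisms, so the conditions are necessary.

Conversely, let $F$ be admissible. Put $\tilde F(\bU)=F\bU$, and define $\tilde F=f^F\circ(f^E)^{-1}$ on morphisms, using Proposition~\ref{prop:E}. Applying Proposition~\ref{prop:standard} to both $E$ and $F$ gives
\[
\tilde F(E(\Gamma))=\tilde F(f^E(\Phi_\Gamma))=f^F(\Phi_\Gamma)=F(\Gamma)
\]
for every diagram $\Gamma$. Identities and braidings of words are values of diagrams. Composites and tensor products of values are obtained by stacking and juxtaposing diagrams, in the same way for $E$ and $F$. Since diagrams span, $\tilde F$ is a strict braided tensor functor. Taking $\Gamma$ to be a generator shows that $\tilde FE=F$ as Frobenius functors.
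\end{proof}

\begin{thebibliography}{99}

\bibitem{BSW}
J.~Brundan, A.~Savage, B.~Webster, Foundations of Frobenius Heisenberg categories, J. Algebra 578 (2021) 115--185.

\bibitem{CO}
J.~Comes, V.~Ostrik, On blocks of Deligne's category $\underline{\mathrm{Rep}}(S_t)$, Adv. Math. 226 (2011) 1331--1377.

\bibitem{DP}
B.~Day, C.~Pastro, Note on Frobenius monoidal functors, New York J. Math. 14 (2008) 733--742.

\bibitem{Deligne}
P.~Deligne, La cat\'egorie des repr\'esentations du groupe sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel, in: Algebraic Groups and Homogeneous Spaces, Tata Inst. Fund. Res., Mumbai, 2007, pp.~209--273.

\bibitem{FHH}
J.~Flake, T.~Heidersdorf, D.~Hull, Abelian envelopes for interpolation categories of wreath products from monoidal adjunctions, arXiv:2606.05789.

\bibitem{HS}
N.~Harman, A.~Snowden, Oligomorphic groups and tensor categories, arXiv:2204.04526.

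\bibitem{JS}
A.~Joyal, R.~Street, Braided tensor categories, Adv. Math. 102 (1993) 20--78.

\bibitem{Knop}
F.~Knop, Tensor envelopes of regular categories, Adv. Math. 214 (2007) 571--617.

\bibitem{Matsumoto}
H.~Matsumoto, G\'en\'erateurs et relations des groupes de Weyl g\'en\'eralis\'es, C. R. Acad. Sci. Paris 258 (1964) 3419--3422.

\bibitem{MS}
M.~B.~McCurdy, R.~Street, What separable Frobenius monoidal functors preserve, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. 51 (2010) 29--50; arXiv:0904.3449.

\bibitem{Mori}
M.~Mori, On representation categories of wreath products in non-integral rank, Adv. Math. 231 (2012) 1--42; arXiv:1105.5091.

\bibitem{LS}
S.~Nyobe Likeng, A.~Savage, Group partition categories, J. Comb. Algebra 5 (2021) 369--406.

\end{thebibliography}

\end{document}
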